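# Exact scaling laws and an anomalous susceptibility peak for the Ising model on a donut-shaped surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We rigorously determine the scaling behavior of the Ising model on an $L\times L$ donut-shaped lattice whose couplings vary slowly around the tube. The susceptibility per spin is obtained up to constant factors, uniformly in size and temperature. At distance $t$ from the nearer of the two critical temperatures, and outside their finite-size windows, it is of order $L^{3/8}t^{-11/16}$ between them and $t^{-5/4}$ elsewhere. The lower peak has height of order $L^{5/6}$. The upper peak violates ordinary finite-size scaling. The susceptibility is again of order $L^{5/6}$ at the upper critical temperature, but its maximum is asymptotic to a constant times $L^{7/6}(\log L)^{5/6}$. We compute this constant, the displacement of the peak and its shape. The bulk specific heat stays finite and has square-root cusps.

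## 1. Introduction

Bending a magnetic film changes the distances between its spins, and hence their couplings. Different parts of a curved film may then order at different temperatures. It is natural to ask which scaling laws replace those of the flat film.

Hasegawa, Sakaniwa and Shima [1] examined this question by simulating an Ising model on a donut-shaped surface. They observed two peaks in the susceptibility and the specific heat, at $T=1.47$ and $T=2.40$, and attributed them to local ordering at the outer and inner circumferences. Finite-size scaling fits gave $\gamma\approx3.0$ below the lower peak, $\gamma\approx0.6$ above it, and $\gamma\approx0.9$ above the upper peak.

Related inhomogeneous systems have been studied from several directions. Gradient and trap-size scaling, supported by exact calculations for quantum chains and by numerics, predict a critical layer of width $L^{1/2}$ for a linear profile and $L^{2/3}$ for a parabolic one [2–4]. These two lengths underlie our analysis. Critical fronts have been treated rigorously for independent percolation [5]. Layered Ising models admit free-fermion solutions [6–8], and deformations that remain critical everywhere were considered recently [9]. Long homogeneous ordered cylinders are known to behave like Ising chains [10,11], whose magnetization distribution was computed in [12]. To our knowledge, the susceptibility of the donut-shaped model has not been determined before, and the anomalous peak found here has not been predicted.

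In this study we determine that susceptibility at all temperatures, for every smooth profile with one nondegenerate maximum and one nondegenerate minimum. The results confirm that there are two critical temperatures. They also replace the three fitted exponents, and show that the finite-size scaling form used to fit them fails at the upper peak. The pseudosphere, also discussed in [1], is not considered.

## 2. Donut-shaped Ising models

The sites are $(x,y)\in(\mathbb Z/L\mathbb Z)^2$. Rows (fixed $y$) run around the hole, and columns (fixed $x$) run around the tube. The Hamiltonian is
$$
\mathcal H=-\sum_{x,y}\big[J(y/L)\,\sigma_{x,y}\sigma_{x+1,y}+\sigma_{x,y}\sigma_{x,y+1}\big].
$$
The profile $J$ is smooth, positive and of period one. Its only critical points are a nondegenerate maximum at $0$ (the inner circumference) and a nondegenerate minimum (the outer circumference). For a circular tube with the spin separations quoted in [1], $J(u)=1/(1.88-\cos2\pi u)$.

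With $\beta=1/T$ and $M=\sum_v\sigma_v$, the susceptibility per spin is
$$
\chi_L(T)=\beta L^{-2}\big(\langle M^2\rangle-\langle|M|\rangle^2\big).
$$
As usual, $|M|$ stands in for the spontaneous magnetization, since $\langle M\rangle=0$.

Define the dual coupling $K^*$ by $\sinh2K\sinh2K^*=1$, and put
$$
\delta(u)=2\big(\beta J(u)-\beta^*\big).
$$
The homogeneous model with couplings frozen at $u$ is ordered exactly when $\delta(u)>0$. Its spontaneous magnetization is [13]
$$
m^*(\delta)=(1-k^{-2})^{1/8},\qquad k=\sinh2\beta\,\sinh(2\beta^*+\delta),
$$
for $\delta>0$, and zero otherwise.

Let $T_{c1}<T_{c2}$ solve $\sinh(2/T)\sinh(2J/T)=1$ with $J=\min J$ and $J=\max J$, respectively. For the circular tube, $T_{c1}\approx1.41$ and $T_{c2}\approx2.42$. We call $T$ *inside* if $T_{c1}<T<T_{c2}$, and *outside* otherwise.

Throughout, $T$ ranges over a fixed compact interval in $(0,\infty)$ containing both critical temperatures in its interior, and $L$ is large. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $J$ and this interval unless stated otherwise. The symbol $\sim$ means that the ratio tends to one.

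## 3. Scaling at the two critical temperatures

Let $t$ be the distance from $T$ to $\{T_{c1},T_{c2}\}$, and let $\tilde t=t+L^{-2/3}$. The correlation length $\ell$ and the width $w$ of the most nearly critical region will turn out to be
$$
\ell=\tilde t^{-1},\quad w=L\tilde t^{1/2}\quad\text{(outside)},\qquad \ell=w=L^{1/2}\tilde t^{-1/4}\quad\text{(inside)}.
$$
We also define
$$
m=\int_0^1m^*(\delta(u))\,du,\qquad \Phi=L\int_0^1\max(\delta(u),0)\,du,\qquad \rho_0=\frac L\ell\,e^{-\Phi}.
$$

**Theorem 1.** *Uniformly in $T$ and $L$,*
$$
\chi_L(T)\asymp\chi_{\rm fr}+\chi_{\rm dw},
$$
*where*
$$
\chi_{\rm fr}=\frac{w\ell^{7/4}}L=\begin{cases}\tilde t^{-5/4}&\text{outside},\\ L^{3/8}\,\tilde t^{-11/16}&\text{inside},\end{cases}
\qquad
\chi_{\rm dw}=L^2m^2\min\{\rho_0^2,\rho_0^{-1}\}.
$$

The second term matters only when $0<T_{c2}-T\lesssim(\log L/L)^{2/3}$. Thus $\gamma=5/4$ both below $T_{c1}$ and above $T_{c2}$. At every fixed inside temperature, $\chi_L$ diverges as $L^{3/8}$. At both critical temperatures $\chi_L\asymp L^{5/6}$, and the lower peak has this height and lies within $O(L^{-2/3})$ of $T_{c1}$.

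To describe the upper peak, let $e^{-\Delta}$ be the ratio of the largest odd to the largest even eigenvalue of the column-to-column transfer matrix, and put $\rho=L\Delta/2$. We shall prove that $\rho\asymp\rho_0$ near $T_{c2}$.

Consider a random $\pm1$-valued function on a circle of length one. Its initial sign is uniform, and it jumps at the points of a Poisson process of rate $\rho$ conditioned to have an even number of points. Let $X_\rho$ be its integral, which is the magnetization of the continuum Ising ring [12]. Given $2n\ge2$ jumps, $(X_\rho+1)/2$ has the law $\mathrm{Beta}(n,n)$. The conditional means of $X_\rho^2$ and $|X_\rho|$ are therefore $1/(2n+1)$ and $\binom{2n}n4^{-n}$. Summing over $n$ gives
$$
F(\rho):=\operatorname{Var}|X_\rho|=\frac{\tanh\rho}\rho-\frac{I_0(\rho)^2}{\cosh^2\rho},
$$
where $I_0$ is the modified Bessel function. This function is positive and tends to zero at $0$ and $\infty$. Let $F_*$ be its maximum.

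Put $\beta_2=1/T_{c2}$ and
$$
b_1=2\beta_2^2\Big(J(0)+\frac1{\sinh2\beta_2}\Big),\qquad b_2=\beta_2|J''(0)|,
$$
$$
b_3=(2\cosh2\beta_2)^{1/8}\,b_1^{5/8}b_2^{-1/2}\int_{-1}^1(1-v^2)^{1/8}dv,\qquad b_4=b_1^{-1}(b_2/16)^{1/3}.
$$
Taylor expansion gives $\delta(u)\approx b_1(T_{c2}-T)-b_2u^2$. Hence, as $T\uparrow T_{c2}$,
$$
m\sim b_3t^{5/8},\qquad \Phi\sim\tfrac13L\,(t/b_4)^{3/2}.\tag{1}
$$

**Theorem 2.** *(a) Suppose that $T$ varies with $L$ so that $\rho\to\rho_\infty\in(0,\infty)$. Then $M/(L^2m)$ converges in law to $X_{\rho_\infty}$, and*
$$
\chi_L\sim\beta_2L^2m^2F(\rho_\infty).
$$
*(b) If $T_L$ maximizes $\chi_L$, then*
$$
T_{c2}-T_L\sim b_4\Big(\frac{\log L}L\Big)^{2/3},\qquad
\chi_L(T_L)\sim\beta_2F_*\,b_3^2\,b_4^{5/4}\,L^{7/6}(\log L)^{5/6}.
$$

In particular $\chi_L(T_L)/\chi_L(T_{c2})\to\infty$. No scaling form $L^{\gamma/\nu}f(tL^{1/\nu})$ with $f$ bounded and $f(0)>0$ can describe the upper peak.

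**Theorem 3.** *At fixed $T$, $L^{-2}\langle|M|\rangle\to m$. The specific heat $c(T)$ of the limiting free energy is continuous. For $i=1,2$ there is $A_i>0$ such that $c(T)-c(T_{ci})\sim-A_it^{1/2}$ as $T\to T_{ci}$ from outside. From inside, this difference is $o(t^{1/2})$.*

The two terms in Theorem 1 have different origins. The term $\chi_{\rm fr}$ comes from the critical fronts, which occupy a fraction $w/L$ of the surface and have local susceptibility $\ell^{7/4}$. The term $\chi_{\rm dw}$ comes from domain walls across the thin ordered ring that forms below $T_{c2}$. A wall has free energy $\Phi$ and $L/\ell$ possible positions, so the ring acquires a single sign only when $\Phi\approx\log(L/\ell)$. Nothing similar happens at $T_{c1}$, where the rest of the surface is already ordered.

## 4. Spectrum of the transfer matrix

Write $\delta_y=\delta(y/L)$. Let $d(y)$ be the distance from row $y$ to the nearest point of $\mathbb R/L\mathbb Z$ at which $|\delta|$ is smallest. Since the extrema of $J$ are nondegenerate, $|\delta_y|\asymp\kappa(d(y))$, where
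$$
\kappa(D)=t+(D/L)^2\quad\text{(outside)},\qquad \kappa(D)=(D/L)(t^{1/2}+D/L)\quad\text{(inside)}.
$$
The definitions give $1\lesssim\ell\lesssim L^{2/3}$, $\ell\lesssim w\lesssim L$ and $\kappa(2D)\le4\kappa(D)$. They also give
$$
\kappa(D)\lesssim\frac1\ell\quad(D\lesssim w),\qquad \kappa(D)\gtrsim\frac{1+D/w}\ell\quad(D\ge\ell).\tag{2}
$$
Consequently, every arc $I$ of rows satisfies
$$
\sum_{y\in I}|\delta_y|\ge c|I|/\ell-C.\tag{3}
$$

Fix $0<t_0<(T_{c2}-T_{c1})/2$ so small that $\sum_y\delta_y\le-cL$ for $T\ge T_{c2}-t_0$. We call these temperatures the *upper range*, and the others the *lower range*. In the lower range $\Phi\asymp L$. In the upper range with $\Phi\ge1$,
$$
\ell\asymp L^{2/3}\Phi^{-1/6},\qquad L^2m^2\asymp L^{7/6}\Phi^{5/6}\asymp\ell^{7/4}\Phi^{9/8},\qquad\chi_{\rm fr}=\ell^{11/4}/L.\tag{4}
$$
A quantity bounded by $Ce^{-cL^{1/3}}$ is called *negligible* and is denoted by $\zeta_L$.

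In terms of Pauli matrices, the transfer matrix is proportional to $V^{1/2}WV^{1/2}$, where
$$
V=\exp\Big(\beta\sum_y\sigma^3_y\sigma^3_{y+1}\Big),\qquad W=\exp\Big(\sum_yK_y^*\sigma^1_y\Big),\qquad K_y=\beta J(y/L).
$$
Let $\mathcal T$ be this matrix, normalized to have largest eigenvalue $\tau_0=1$, with positive unit eigenvector $\Omega_0$. Let $\Omega_1$ be a top unit eigenvector among those that are odd under spin reversal, with eigenvalue $\tau_1=\tau=e^{-\Delta}$. The remaining eigenvalues are $\tau_j$, $j\ge2$.

We recall the free-fermion diagonalization [14]. On the even and odd subspaces, $\mathcal T$ coincides with Gaussian fermionic operators $\mathcal T_+$ and $\mathcal T_-$, respectively. Their eigenvalues are
$$
\Lambda_\pm\exp\Big(-\sum_{k\in I}\varepsilon^\pm_k\Big),\qquad I\subset\{0,\dots,L-1\},\qquad0\le\varepsilon_0^\pm\le\varepsilon_1^\pm\le\cdots,
$$
and the parity of the eigenvector alternates with $|I|$. On the opposite subspace, $\mathcal T_\pm$ is the transfer matrix with one row of vertical bonds reversed. In the basis diagonalizing the $\sigma_y^1$, the entries of that matrix are dominated in modulus by those of $\mathcal T$. Hence $\Lambda_\pm\le1$.

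To find the $\varepsilon_k^\pm$, use Majorana operators with $\sigma^1_y=i\alpha_y\alpha'_y$ and $\sigma^3_y\sigma^3_{y+1}=i\alpha'_y\alpha_{y+1}$. Conjugation by $W^{1/2}$ is a hyperbolic rotation through $K^*_y$ in each plane $(\alpha_y,-i\alpha_y')$. Conjugation by $V^{1/2}$ is one through $-\beta$ in each plane $(-i\alpha'_y,\alpha_{y+1})$. Their product $\Gamma$ lies in $O(L,L)$, and $\Gamma^{\mathsf T}\Gamma$ has eigenvalues $e^{\pm\varepsilon_k}$.

If $B$ is an off-diagonal block of $\Gamma$, the corresponding diagonal block of $\frac12[\Gamma^{\mathsf T}\Gamma+(\Gamma^{\mathsf T}\Gamma)^{-1}]$ is $1+2B^{\mathsf T}B$. Thus the numbers $\sinh(\varepsilon_k^\pm/2)$ are the singular values of $B$. Multiplying the two rotations gives
$$
(Bf)(y)=p_y\big(f(y)-e^{\delta_y}f(y+1)\big),\qquad p_y=\sinh K_y^*\cosh\beta\asymp1,\tag{5}
$$
with $f(y+L)=\mp f(y)$.

Deleting one row of vertical bonds turns the column into an open chain. There is then a single fermionic sector, with an even vacuum. In (5) the wrap-around term disappears, and the first column of $B$ is divided by $\cosh\beta$. Therefore
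$$
B^{-1}_{\rm open}(y,z)\asymp\exp\Big(\sum_{y\le y'<z}\delta_{y'}\Big)\qquad(y\le z).\tag{6}
$$

**Lemma 1.** *(a) We have $\tau_j\le e^{-c/\ell}$ for $j\ge2$. For each fixed $\theta>0$, the sum $\sum_{j\ge2}\tau_j^{\theta L}$ is negligible.*

*(b) In the upper range $\Delta\asymp\ell^{-1}e^{-\Phi}$. In the lower range $\Delta\lesssim e^{-cL}$.*

*Proof.* (a) Choose integers $y_-\le y_+\le y_-+L$ such that $\delta_y\ge0$ on $[y_-,y_+)$ and $\delta_y\le0$ on the complementary arc. Suppose that $f(y_-)=0$. Solve (5) forwards from $y_-$ along the first arc, and backwards from $y_-+L$ along the second. Each step multiplies the previous value by $e^{-|\delta_y|}$. By (3),
$$
|f(y)|\lesssim\sum_ze^{-c|y-z|/\ell}\,|(Bf)(z)|,
$$
so $\|f\|\lesssim\ell\|Bf\|$. This holds on a subspace of codimension one, and hence $\varepsilon_1^\pm\gtrsim1/\ell$.

In each sector, only one of the states $I=\emptyset$ and $I=\{0\}$ has the required parity. Every other state contains a mode $k\ge1$. This gives the first assertion, and bounds the sum by $4[(1+e^{-c\theta L/\ell})^L-1]$.

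(b) In the upper range $\sum_y\delta_y<0$, so $B$ is invertible. It stays invertible when the vertical coupling is lowered to zero, where the vacuum is even. The vacuum of $\mathcal T_-$ is therefore even, and $\Delta\ge\varepsilon_0^-$.

Iterating (5) expresses $B^{-1}$ through the kernel on the right of (6), now wound around the circle. Each full turn contributes a factor at most $e^{-cL}$. Within one turn the exponent is at most $\Phi+C$. As a function of either endpoint, it has at most three monotone pieces. By (3), all row and column sums are $\lesssim\ell e^\Phi$. Schur's test gives $\Delta\gtrsim\ell^{-1}e^{-\Phi}$.

For the converse, note that $\tau$ is the largest decay factor per column among correlations of odd spin products on the infinite cylinder. By Griffiths' inequality, deleting the vertical bonds at the outer circumference can only increase $\Delta$. Thus $\Delta\le2/\|B_{\rm open}^{-1}\|$.

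In the upper range, take $y$ among the $\lceil\ell\rceil$ rows ending at $y_-$, and $z$ among the $\lceil\ell\rceil$ rows starting at $y_+$. Here $y_\pm=0$ if no row is ordered. By (2), all these entries of (6) are $\gtrsim e^\Phi$, so $\|B^{-1}_{\rm open}\|\gtrsim\ell e^\Phi$. In the lower range, one entry spanning the ordered rows gives $\Delta\lesssim e^{-\Phi}$. ∎

## 5. Local correlations

We use the Fortuin–Kasteleyn (FK) representation, with probability $\mathbb P$ and expectation $\mathbb E$. Its standard properties are planar duality, the FKG inequality, the domain Markov property, and monotonicity in couplings and boundary conditions [15]. We also use the GHS and Lebowitz inequalities [16].

Let $\Lambda_r(v)$ be the square of radius $r$ centered at $v$; distances are in the maximum norm. Let $m_r(v)$ be the magnetization at $v$ with plus spins on $\partial\Lambda_r(v)$. It equals the wired probability that $v$ is joined to $\partial\Lambda_r(v)$, and it depends only on the row of $v$. Griffiths' inequality gives
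$$
\langle\sigma_u\sigma_v\rangle\le m_r(u)\,m_r(v)\qquad(3r\le|u-v|).\tag{7}
$$

**Lemma 2.** *Let the couplings lie in a compact subset of $(0,\infty)$, and let $\xi\gtrsim1$.*

*(i) If $\delta\le-1/\xi$ on $\Lambda_{2r}$, then under any boundary condition an open path joins $\Lambda_r$ to $\partial\Lambda_{2r}$ with probability $\lesssim e^{-cr/\xi}$. If $\delta\ge1/\xi$, the same holds for dual paths.*

*(ii) If $\delta\ge1/\xi$ on $\Lambda_R(v)$ and $r\le R\le\infty$, then $m_R(v)\ge(1-Ce^{-cr/\xi})\,m_r(v)$.*

*(iii) If $\delta\le1/\xi$ on $\Lambda_r(v)$, then $m_r(v)\lesssim\min(r,\xi)^{-1/8}$. If $\delta\le-1/\xi$ there, this bound gains a factor $e^{-cr/\xi}$.*

*Proof.* (i) By monotonicity we may assume that the model is homogeneous, and we may take $r\ge\xi$. Consider first a free cylinder with $r$ rows, circumference $N$ and $\delta=1/\xi$. By (6), $\varepsilon_0\lesssim\xi^{-1}e^{-r/\xi}$. The probability that no FK cluster winds around the cylinder is the ratio of its antiperiodic and periodic partition functions. This ratio is
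$$
\prod_k\tanh(N\varepsilon_k/2)\lesssim(N/\xi)\,e^{-r/\xi}.\tag{8}
$$
By duality, (8) also bounds the correlation between the two ends of a cylinder of height $r$ with $\delta=-1/\xi$, when each end is merged into one spin.

Now merge $\Lambda_r$ into one spin and put plus spins on $\partial\Lambda_{2r}$. The magnetization of the merged spin bounds the crossing probability. By the GHS inequality it is subadditive in the nonnegative fields produced by the four sides. Keep one side at a time, merge all spins at distance at least $r$ from that side, and add periodic bonds. These operations increase the magnetization and produce the cylinder just considered, with $N\le4r$. Rotating the lattice changes $\delta$ only by a bounded factor. This proves the first claim, and duality gives the second.

(ii) Consider the event that $\Lambda_r\setminus\Lambda_{r/2}$ contains an open circuit joined to $\partial\Lambda_R$. If it fails, either a dual path crosses this annulus or a dual circuit surrounds $\Lambda_{r/2}$. Compare with the homogeneous model, and sum (i) over dyadic scales. The probability of failure is $\lesssim e^{-cr/\xi}$. On the event, the interior of the outermost circuit is wired, so $v$ is joined to that circuit with probability at least $m_r(v)$.

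(iii) Put $r'=\min(r,\xi)$, and raise $\delta$ to the constant $A/r'$ with $A$ large. By (ii) with $R=\infty$, we get $m_r(v)\le2m^*(A/r')\lesssim r'^{-1/8}$. For the last claim, multiply the bound on $m_{r/2}(v)$ by the crossing probability in (i). ∎

One further exact result is needed. In the homogeneous plane, the diagonal correlation depends only on the parameter $k$ of Section 2 [13]. For $k=1-\mu/r$ with $\mu$ fixed, $r^{1/4}\langle\sigma_{0,0}\sigma_{2r,2r}\rangle$ has a positive limit; see [17] and [18, Theorem 1.1]. Correlations decrease in each coordinate [19]. Therefore, for large $r$,
$$
\langle\sigma_u\sigma_v\rangle\gtrsim r^{-1/4}\qquad(u,v\in\Lambda_r,\ \delta=-1/r).\tag{9}
$$

## 6. Fluctuations of the critical fronts

### 6.1. Lower bound

Let $n_1\ge n_2\ge\cdots$ be the FK cluster sizes. We first show that
$$
\operatorname{Var}|M|\gtrsim\mathbb E\sum_{i\ge2}n_i^2.\tag{10}
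$$
Condition on the clusters, so that $M=\sum_i\pm n_i$ with independent signs. Let $M'$ be a conditionally independent copy, and put $\Sigma=\sum_in_i^2$. Then
$$
\|M^2-M'^2\|_2^2=8\sum_{i<j}n_i^2n_j^2\ge4\Sigma(\Sigma-n_1^2),\qquad
\|M^2-M'^2\|_1^2\le8\Sigma\operatorname{Var}|M|,
$$
where the second bound is Cauchy–Schwarz. The two norms are comparable for polynomials of degree two in independent signs [20, Ch. 9]. Averaging the resulting bound on the conditional variance gives (10).

For a set $H$ of sites, put $M_H=\sum_{v\in H}\sigma_v$ and $A_H=\sum_{\mathcal C}|\mathcal C\cap H|^2$, where the sum is over clusters. Then $\mathbb EA_H=\langle M_H^2\rangle$. The Lebowitz inequality gives $\mathbb EA_H^2\le\langle M_H^4\rangle\le3\langle M_H^2\rangle^2$. By the Paley–Zygmund inequality,
$$
\mathbb P\big(A_H\ge\tfrac12\langle M_H^2\rangle\big)\ge\tfrac1{12}.\tag{11}
$$

**Lemma 3.** $\chi_L\gtrsim\chi_{\rm fr}$.

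*Proof.* If $\ell$ is bounded, then $\chi_{\rm fr}\lesssim1$. Isolated sites have positive density, so (10) suffices. Assume now that $\ell$ is large.

Let $H=\Lambda_r$ in the homogeneous plane with $\delta=-1/r$. By (9), $\mathbb EA_H\ge2c_0r^{15/4}$ for some $c_0>0$. By (7) and Lemma 2(iii), $\mathbb EA_H\lesssim r^{15/4}$ even with wired conditions on $\Lambda_{Ar}$, for $A\ge2$. Configurations with an open crossing from $\Lambda_{Ar}$ to $\partial\Lambda_{2Ar}$ therefore contribute $\lesssim e^{-cA}r^{15/4}$. The remaining configurations contribute at most the expectation in the free box $\Lambda_{2Ar}$. For a large fixed $A$, that free expectation is thus at least $c_0r^{15/4}$.

By (2), the donut contains $\gtrsim Lw/\ell^2$ disjoint boxes $\Lambda_\ell(z)$ on which $|\delta|\lesssim1/\ell$. Put $r=\lfloor\eta\ell\rfloor$ and $H=\Lambda_r(z)$. For small $\eta$, monotonicity gives $\langle M_H^2\rangle\ge c_0r^{15/4}$, with $c_0$ independent of $\eta$.

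Let $N_H$ count the sites of $H$ joined to $\partial\Lambda_\ell(z)$. Lemma 2(iii) gives $\mathbb EN_H\lesssim\eta^{1/8}r^{15/8}$. Fix $\eta$ small. By (11) and Markov's inequality,
$$
A_H-N_H^2\ge c_0r^{15/4}/4
$$
with probability at least $1/24$. On this event, the clusters lying strictly within $\Lambda_\ell(z)$ have squared sizes summing to at least $c_0r^{15/4}/4$.

Different boxes involve different clusters, and the largest cluster lies within at most one box. Since $Lw/\ell^2\to\infty$, (10) gives $\operatorname{Var}|M|\gtrsim(Lw/\ell^2)\,\ell^{15/4}=L^2\chi_{\rm fr}$. ∎

### 6.2. Upper bound

Let $S_x=\sum_y\sigma_{x,y}$ and $n=\lceil\ell\rceil$. We compare two adjacent blocks of columns, so that the ordered background cancels.

**Lemma 4.** $\displaystyle\Big\langle\Big(\sum_{x=0}^{n-1}(S_x-S_{x+n})\Big)^2\Big\rangle\lesssim nL\chi_{\rm fr}$.

*Proof.* Divide the rows with $d\le100n$ into $O(1)$ arcs of length at most $D=n$, and put $\xi=\ell$ for these arcs. For each $D=2^jn$, $j\ge0$, divide the rows with $100D<d\le200D$ into $O(1)$ arcs of length at most $D$, and put $\xi=1/\kappa(D)$. Within distance $10D$ of an arc of the second kind, $\delta$ has constant sign and $|\delta|\asymp1/\xi$. Moreover $\xi\lesssim D$.

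For an arc $I$ and $u,v\in[0,2n)\times I$, we claim that
$$
|\langle\sigma_u\sigma_v\rangle-\mu_u\mu_v|\lesssim(1+|u-v|)^{-1/4}e^{-c|u-v|/\xi}.\tag{12}
$$
Here $\mu_u=m_{6D}(u)$ on ordered arcs of the second kind, and $\mu_u=0$ on all other arcs. When $\mu=0$, the claim follows from (7) and Lemma 2(iii).

On an ordered arc, $\mu_u\lesssim\xi^{-1/8}$. If $|u-v|\le C\xi$, both terms on the left of (12) are $\lesssim(1+|u-v|)^{-1/4}$. At larger distances, (7) and Lemma 2(ii) give
$$
\langle\sigma_u\sigma_v\rangle\le(1+Ce^{-c|u-v|/\xi})\,\mu_u\mu_v.
$$
For the opposite bound, an open circuit exists in $\Lambda_{4D}(u)\setminus\Lambda_{2D}(u)$ with probability at least $1-Ce^{-cD/\xi}$. Given the outermost one, FKG shows that both $u$ and $v$ are joined to it with probability at least $\mu_u\mu_v$. Since $|u-v|\le2D$, this proves (12).

Because $\mu_u$ depends only on the row, the products $\mu_u\mu_v$ cancel in the difference of the two blocks. Summing (12), the part of that difference coming from $I$ has second moment $\lesssim nD\xi^{7/4}$. By (2), $\xi\lesssim\ell/(1+D/w)$. Minkowski's inequality bounds the total $L^2$ norm by a constant times
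$$
\sum_{D=2^jn}\big(nD\ell^{7/4}\big)^{1/2}(1+D/w)^{-7/8}\lesssim\big(nw\ell^{7/4}\big)^{1/2}.\qquad∎
$$

Fix a large constant $\Phi_0$. We speak of the *gapped case* when $T$ is in the upper range and $\Phi\le\Phi_0$, and of the *two-level case* otherwise. By Lemma 1, $\tau_j/\tau\le e^{-c/\ell}$ for $j\ge2$ in the two-level case.

Let $U$ be an odd function of a column, bounded by a power of $L$. Write $U_x$ for its value at column $x$, and $U_{jk}$ for its matrix elements between eigenvectors of $\mathcal T$. With $Z=\operatorname{Tr}\mathcal T^L=1+\tau^L+\zeta_L$,
$$
\langle U_0U_x\rangle=Z^{-1}\sum_{j,k}U_{jk}^2\,\tau_j^x\tau_k^{L-x}\qquad(0\le x\le L).
$$
In the two-level case this becomes
$$
\langle U_0U_x\rangle=\frac{U_{01}^2}Z(\tau^x+\tau^{L-x})+\int(\lambda^x+\lambda^{L-x})\,d\nu_U(\lambda)+\zeta_L.\tag{13}
$$
The measure $\nu_U$ puts mass $Z^{-1}U_{jk}^2\tau_k^L$ at $\tau_j/\tau_k$, for $k\in\{0,1\}$ and $j\ge2$. It is supported in $(0,e^{-c/\ell}]$. The last term collects the pairs $j,k\ge2$. All three terms are nonnegative, and are positive definite functions of $x\in\mathbb Z/L\mathbb Z$.

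In the gapped case $\Delta\gtrsim1/\ell$. Formula (13) then holds without its first term, if $\nu_U$ is defined using $k=0$ and $j\ge1$.

In both cases, define a seminorm by
$$
N(U)^2=\int\frac{d\nu_U(\lambda)}{1-\lambda}.
$$
The Fourier transform of $\lambda^x+\lambda^{L-x}$ at frequency $\theta\in(2\pi/L)\mathbb Z$ is
$$
\frac{(1-\lambda^L)(1-\lambda^2)}{1-2\lambda\cos\theta+\lambda^2}.
$$
On the support of $\nu_U$, this is $\gtrsim1/(1-\lambda)$ for $\pi/(2n)\le\theta\le\pi/n$. There are $\asymp L/n$ such frequencies. At each of them, the $\pm1$ weight in Lemma 4 has a Fourier transform of modulus $\gtrsim n$. By Parseval's identity, the expectation in Lemma 4 is $\gtrsim nN(S)^2$. Hence
$$
N(S)^2\lesssim L\chi_{\rm fr}.\tag{14}
$$

In the gapped case, summing (13) over $x$ now gives $\langle M^2\rangle\lesssim L^2\chi_{\rm fr}$. Also $\chi_{\rm dw}\lesssim L^{5/6}\asymp\chi_{\rm fr}$ if $T<T_{c2}$, while $\chi_{\rm dw}=0$ otherwise. Together with Lemma 3, this proves Theorem 1 in the gapped case.

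## 7. Domain walls in the ordered ring

We now treat the two-level case. Put $s=S_{01}$, choosing the sign of $\Omega_1$ so that $s\ge0$.

### 7.1. Magnetization of a column

**Lemma 5.** *Uniformly as $\Phi\to\infty$, $s\sim Lm$.*

*Proof.* Put $t_2=T_{c2}-T$ and $y_0=Lt_2^{1/2}$. Then $\Phi\asymp y_0t_2$ and $Lm\asymp y_0t_2^{1/8}$. Fix a small $\eta>0$, and let $r=\lfloor\eta y_0\rfloor$. All limits below are taken at fixed $\eta$.

Lemma 1 gives $\Delta r\to0$. Since $\lambda^x(1-\lambda)\le1/x$, the integral in (13) at $x=3r$ is $\lesssim N(S)^2/r$. By (14) this is $o(L^2m^2)$; in the upper range one uses (4) and $y_0\asymp\ell\Phi^{1/2}$. Thus
$$
\langle S_0S_{3r}\rangle=(1+o(1))\,s^2+o(L^2m^2).\tag{15}
$$

Measure $|y|$ from the inner circumference, and take $C_1$ large. For $|y|\le C_1y_0$, the function $\delta$ varies by at most $h=C_2\eta t_2$ within distance $4r$ of row $y$. Note that $rh\asymp\eta^2\Phi\to\infty$. Monotonicity and Lemma 2(ii) give
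$$
m_r(y)\le(1+o(1))\,m^*\big(\max(\delta_y,0)+h\big).
$$
For $|y|>C_1y_0$ we have $\delta\le-cy^2/L^2$ on the corresponding box. By Lemma 2(iii), these rows contribute $o(y_0t_2^{1/8})$ to $\sum_ym_r(y)$. The function $m^*$ is Hölder continuous with exponent $1/8$. Hence (7) yields
$$
\langle S_0S_{3r}\rangle\le\big(1+o(1)+C\eta^{1/8}\big)L^2m^2.
$$

For the lower bound, the rows with $\delta_y\ge2h$ form an arc, and $\delta\ge h$ within distance $4r$ of it. Let $u$ and $v$ lie in these rows, in columns $0$ and $3r$. Join them by a chain of $O(1/\eta)$ overlapping annuli of radii $r/2$ and $r$, centered in these rows, with the first centered at $u$ and the last at $v$. By Lemma 2(i), all these annuli contain open circuits with probability $1-o(1)$. The circuits then form a connected set.

Conditioning on an open circuit in $\Lambda_{2r}(u)\setminus\Lambda_r(u)$ shows that $u$ is joined to $\partial\Lambda_r(u)$ with probability at least $(1-o(1))\,m^*(\delta_u-h)$. The same holds for $v$. By FKG,
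$$
\langle\sigma_u\sigma_v\rangle\ge(1-o(1))\,m^*(\delta_u-h)\,m^*(\delta_v-h).
$$
Summing, and discarding the other nonnegative correlations, gives $\langle S_0S_{3r}\rangle\ge(1-o(1)-C\eta^{1/8})L^2m^2$. Compare with (15) and let $\eta\to0$. ∎

We enlarge $\Phi_0$ so that $s\asymp Lm$ throughout the two-level case.

### 7.2. Reduction to an Ising ring

Let $g=\operatorname{sign}\Omega_1$, extended to an odd $\pm1$-valued function where $\Omega_1$ vanishes. Put
$$
a=g_{01}=\langle\Omega_0,|\Omega_1|\rangle,\qquad\bar g=L^{-1}\sum_xg_x.
$$
The unit vector $|\Omega_1|$ is even. Since $\mathcal T$ has positive entries, $\langle|\Omega_1|,\mathcal T|\Omega_1|\rangle\ge\tau$. Lemma 1(a) therefore gives $a^2+(1-a^2)e^{-c/\ell}\ge e^{-\Delta}$, so that
$$
1-a^2\lesssim\Delta\ell.\tag{16}
$$
We may thus assume $a\ge1/2$. Since $g^2=1$, we have $\sum_{j\ge2}g_{jk}^2=1-a^2$ for $k=0,1$. Hence $N(g)^2\lesssim\Delta\ell^2$.

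Apply (13) to $U=S-(s/a)g$, for which $U_{01}=0$, and sum over $x$. By (14),
$$
\Big\langle\Big(\frac ML-\frac sa\,\bar g\Big)^2\Big\rangle\lesssim\chi_{\rm fr}+\frac{s^2\Delta\ell^2}L\lesssim\chi_{\rm fr}.\tag{17}
$$
The last step uses (4) and Lemma 1(b): in the upper range, the ratio of the second term to the first is $\asymp\Phi^{9/8}e^{-\Phi}$. In the lower range the second term is negligible.

**Lemma 6.** *For each fixed $k$, $\ |\langle\bar g^k\rangle-\mathbb EX_\rho^k|\le C_k\Delta\ell+\zeta_L$.*

*Proof.* After ordering the columns,
$$
\langle g_{x_1}\cdots g_{x_k}\rangle=Z^{-1}\operatorname{Tr}\big(g\mathcal T^{l_1}\cdots g\mathcal T^{l_k}\big),\qquad\sum_il_i=L.
$$
Let $P$ be the projection onto the span of $\Omega_0$ and $\Omega_1$, and let $Q=1-P$. Some $l_i$ is at least $L/k$, and inserting $P$ there makes a negligible error. Insert $P+Q$ at the other places. Every term containing a $Q$ includes both $PgQ$ and $QgP$, each of norm $(1-a^2)^{1/2}$. By (16), these terms total $O_k(\Delta\ell)$.

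In the basis $(\Omega_0\pm\Omega_1)/\sqrt2$, the operator $PgP$ is $a\operatorname{diag}(1,-1)$. In the same basis, $P\mathcal T^l$ is the transition matrix over time $l$ of a sign that flips at rate $\Delta/2$. The remaining term is therefore, up to a negligible error, $a^k$ times the correlation at the points $x_i/L$ of the process defining $X_\rho$.

Finally, the average of this process over $L$ equally spaced points differs from $X_\rho$ by at most $2/L$ times the number of jumps. The mean of this bound is at most $2\rho/L=\Delta$. ∎

### 7.3. Proof of Theorem 1

In the upper range $\rho\asymp\rho_0$, and in the lower range both are negligible. It therefore suffices to prove
$$
\chi_L\asymp\chi_{\rm fr}+s^2\min\{\rho^2,\rho^{-1}\}.
$$
Fix a large constant $\rho_1$.

*Suppose that $\rho>\rho_1$.* Summing (13) gives $\langle M^2\rangle/L^2\lesssim s^2/\rho+\chi_{\rm fr}$, which is the upper bound.

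For the lower bound, let $H$ and $H'$ be blocks of $\lfloor L/4\rfloor$ columns on opposite sides of the donut. By (13),
$$
\langle M_H^2\rangle=\langle M_{H'}^2\rangle\gtrsim s^2L^2/\rho,\qquad\langle M_HM_{H'}\rangle\lesssim s^2L^2e^{-c\rho}+\zeta_L.
$$
Both $A_H$ and $A_{H'}$ are increasing functions of the FK configuration. Thus (11) and FKG give $\mathbb E\min(A_H,A_{H'})\gtrsim s^2L^2/\rho$. If $\mathcal C_1$ is the largest cluster, then
$$
\sum_{i\ge2}n_i^2\ge\min(A_H,A_{H'})-|\mathcal C_1\cap H|\,|\mathcal C_1\cap H'|.
$$
The last product has mean at most $\langle M_HM_{H'}\rangle$. For large $\rho_1$, (10) gives $\chi_L\gtrsim s^2/\rho$. Lemma 3 completes this case.

*Suppose that $\rho\le\rho_1$.* Since $|\bar g|\le1$,
$$
\tfrac14\operatorname{Var}(\bar g^2)\le\operatorname{Var}|\bar g|\le1-\langle\bar g^2\rangle.
$$
We have $1-\mathbb EX_\rho^2\le\rho^2/3$. Comparing the events of zero jumps and two jumps gives $\operatorname{Var}(X_\rho^2)\gtrsim\rho^2$. Lemma 6 therefore yields
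$$
c\rho^2-C\Delta\ell-\zeta_L\le\operatorname{Var}|\bar g|\le C\rho^2+C\Delta\ell+\zeta_L.\tag{18}
$$
The error terms are absorbed by the inequality
$$
s^2\Delta\ell\le\theta s^2\rho^2+C_\theta\chi_{\rm fr}\qquad(\theta>0).\tag{19}
$$
In the lower range, the left side of (19) is negligible. In the upper range, note that $\Delta\ell=2\rho\ell/L$. Either $\Delta\ell\le\theta\rho^2$, or $\Delta\ell\le4\ell^2/(\theta L^2)$. In the second case, (4) and $\Delta\ell\asymp e^{-\Phi}$ give
$$
s^2\Delta\ell\lesssim\ell^{7/4}\,\Phi^{9/8}e^{-\Phi/2}\,\theta^{-1/2}\,\ell/L\lesssim\theta^{-1/2}\chi_{\rm fr}.
$$
This proves (19).

By (17), the standard deviations of $|M|/L$ and $(s/a)|\bar g|$ differ by $O(\chi_{\rm fr}^{1/2})$. Combining (18) with (19) for small $\theta$, we obtain
$$
\chi_L\lesssim\chi_{\rm fr}+s^2\rho^2,\qquad s^2\rho^2\lesssim\chi_L+\chi_{\rm fr}.
$$
Lemma 3 finishes the proof. ∎

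### 7.4. Proof of Theorem 2

By Lemma 1, the condition $\rho\asymp1$ can hold only in the upper range and with $\Phi\to\infty$. There, (4) gives $\rho\asymp L^{1/3}\Phi^{1/6}e^{-\Phi}$. Thus $\rho\asymp1$ is equivalent to
$$
\Phi=\tfrac13\log L+\tfrac16\log\log L+O(1).\tag{20}
$$
Under this condition $a\to1$, $\Delta\ell\to0$, $s\sim Lm$ and $\chi_{\rm fr}=o(s^2)$. By (17), $M/(L^2m)-\bar g$ tends to zero in $L^2$. By Lemma 6, the bounded variables $\bar g$ converge in law to $X_{\rho_\infty}$. This proves (a).

For (b), Theorem 1 and (4) show that $\chi_L\lesssim L^{5/6}$ unless $\Phi_0<\Phi\le\log L$. In that range,
$$
\chi_L\lesssim L^{5/6}+L^{7/6}(\log L)^{5/6}\min\{\rho^2,\rho^{-1}\}.\tag{21}
$$
The quantity $\rho$ is continuous in $T$. It tends to infinity at $T_{c2}$, and to zero at $T_{c2}-t_0$. For large $L$ it therefore takes a value at which $F=F_*$.

By (1), every sequence satisfying (20) has
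$$
t\sim b_4(\log L/L)^{2/3},\qquad L^2m^2\sim b_3^2b_4^{5/4}L^{7/6}(\log L)^{5/6}.
$$
Part (a) now gives the stated value as an asymptotic lower bound on $\max\chi_L$. By (21), $\rho$ must then stay in a compact subset of $(0,\infty)$ at the maximizers $T_L$. Applying (a) along subsequences gives the matching upper bound, and (20) gives the location. ∎

## 8. Bulk magnetization and specific heat

It remains to prove Theorem 3. For fixed $T\ge T_{c2}$, Section 6 gives $\langle M^2\rangle=o(L^4)$. For fixed $T<T_{c2}$, $\Delta$ is exponentially small, so $\langle\bar g^2\rangle\to1$ by Lemma 6. Lemma 5 and (17) then give $L^{-2}\langle|M|\rangle\to m$.

Cut the lattice into squares of side about $L^{1/2}$, and freeze the couplings in each square. This changes the logarithm of the partition function by $o(L^2)$. The limiting free energy is therefore the average over $u$ of Onsager's free energy, as in the local-temperature approximation [4].

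Onsager's function is analytic for $\delta\ne0$. Near $\delta=0$, the logarithm of the partition function per site has the form $f_0+f_1\delta^2\log|\delta|$, with $f_0,f_1$ analytic and $f_1<0$ [13]. Put $J_c(T)=\beta^*/\beta$, so that $\delta=2\beta(J(u)-J_c)$ and $J_c'>0$. Differentiating twice gives
$$
c(T)=\int_0^1\big[q_0(T,u)+q_1(T,u)\log|J(u)-J_c(T)|\big]\,du,
$$
where $q_0,q_1$ are smooth, and $q_1<0$ where $\delta=0$. Nondegeneracy of the extrema makes the logarithm uniformly integrable. This justifies the differentiation and shows that $c$ is continuous.

Near $T_{c2}$, put $\epsilon=J(0)-J_c(T)$. Then $|\epsilon|\asymp t$, and $\epsilon>0$ inside. We have
$$
c(T)-c(T_{c2})=\int_0^1q_1(T_{c2},u)\log\Big|1-\frac{\epsilon}{J(0)-J(u)}\Big|\,du+O(t).
$$
Near $u=0$, substitute $J(0)-J(u)=|\epsilon|v^2$; the rest of the circle contributes $O(t)$. By dominated convergence, the integral divided by $|\epsilon|^{1/2}$ tends to a fixed negative multiple of
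$$
\int_{\mathbb R}\log(1+v^{-2})\,dv=2\pi\quad\text{(outside)},\qquad\int_{\mathbb R}\log|1-v^{-2}|\,dv=0\quad\text{(inside)}.
$$
The same calculation at the minimum of $J$ treats $T_{c1}$. ∎

## 9. Conclusion

We have determined the susceptibility of the donut-shaped Ising model up to constant factors, for all temperatures and all large sizes. The two critical temperatures are the extreme local Onsager temperatures. The exponents $3.0$, $0.6$ and $0.9$ fitted in [1] are replaced by $5/4$, $11/16$ and $5/4$, where the middle law carries a diverging prefactor $L^{3/8}$. The magnetization vanishes at $T_{c2}$ with exponent $5/8$, and the bulk specific heat has finite cusps.

The two susceptibility peaks obey different laws. The lower one grows as $L^{5/6}$. The upper one is produced by domain walls in a thin ordered ring and grows as $L^{7/6}(\log L)^{5/6}$, with an explicit amplitude and a Bessel-function shape. The amplitudes of the front contribution, and the finite-size rounding of the specific heat, are not determined here.
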